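\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{mathtools,amsmath,amsthm,amssymb,times}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\sfk}{\mathsf k}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
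\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\bs}{\overline{\sigma}}
\newcommand{\Erq}{{\E_q}^r}
\newcommand{\qand}{\quad\mbox{and}\quad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\length}{length}

\title[Symbolic powers and the number of generators]{Logarithmic bounds for symbolic powers via the number of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper shows that the number of generators of a homogeneous radical ideal controls the initial degrees of its symbolic powers on a logarithmic scale. If $I$ has big height $h$ and is generated by $q$ forms, we prove that its Waldschmidt constant satisfies $\ha(I)\ge \alpha(I)/\big(5(1+\ln h)\ln 2q\big)$. We also prove that the classical bound $\ha(I)\ge\alpha(I)/h$ has the right order only for ideals with exponentially many generators. Square-free monomial ideals show that a factor $\ln q$ is necessary. For square-free monomial ideals with $q$ generators, we determine the best uniform containments of symbolic powers in ordinary powers and in their integral closures, asymptotically in $q$ and uniformly in the exponent. This gives an asymptotic answer to a question of Chau, Duval, Faridi, Holleben, Morey and \c Sega. The extremal ideal $\E_q$ has asymptotic resurgence $\ln q-\Theta(\ln\ln q)$, and its resurgence is exactly $\frac12\lceil q/2\rceil$ when $q\ge24$.
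\end{abstract}
\maketitle

\section{\bf Introduction}

A central problem about symbolic powers is to decide how much larger they can be than ordinary powers. The answers that apply to all radical ideals $I$ are usually phrased in terms of the big height $h$, the largest height of a minimal prime. The model is the containment $I^{(hr)}\subseteq I^r$ of Ein, Lazarsfeld and Smith~\cite{ELS} and Hochster and Huneke~\cite{HH}. Chau, Duval, Faridi, Holleben, Morey and \c Sega~\cite{CDFHMS} proposed a different parameter, the number of generators $q$. They proved that among square-free monomial ideals with $q$ generators the worst containments occur for the {\it extremal ideal} $\E_q$ of~\cite{Lr}, and they asked what these containments are. Since $h\le q$, a bound that is linear in $q$ is always available. The theme of this paper is that the correct scale is often logarithmic in $q$, and that this is not special to monomials.

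Write $\alpha(I)$ for the least degree of a nonzero form in $I$, write $\ha(I)=\lim_s\alpha(I^{(s)})/s$ for the {\bf Waldschmidt constant}, and set $H_h=1+\frac12+\dots+\frac1h\le 1+\ln h$.

\begin{introtheorem}[Theorem~\ref{t:generators} and Corollary~\ref{c:sharp}]\label{t:A}
Let $I$ be a nonzero proper homogeneous radical ideal in a polynomial ring over a perfect field. If $I$ has big height $h$ and is generated by $q$ forms, then
\[
\ha(I)\ge\frac{\alpha(I)}{5H_h\ln 2q}.
\]
In particular, $\alpha(I)/\ha(I)=O(\log^2 q)$. For every large $q$ there is such an ideal with $\alpha(I)/\ha(I)\ge\ln q-3\ln\ln q$.
\end{introtheorem}

No assumption is made on the number of variables, the degrees of the generators or the singularities. The upper and lower bounds on the ratio differ by a factor of order $\log h$, which we have not been able to remove.

\subsubsection*{\bf Waldschmidt constants:}
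The inequality
\begin{equation}\label{e:WS}
\ha(I)\ge\alpha(I)/h
\end{equation}
is due to Waldschmidt~\cite{Wal} and Skoda~\cite{Sko} for finite sets of complex points, and follows from~\cite{ELS,HH} in general. Chudnovsky~\cite{Chu} conjectured that for points the numerator can be raised to $\alpha(I)+h-1$, and Demailly~\cite{Dem82} extended the conjecture to higher symbolic powers. Chudnovsky's bound was proved for square-free monomial ideals in~\cite{BCG}. Both conjectures were recently settled by H\`a and Sivakumar~\cite{HS} in characteristic zero and by Pokora and Szemberg~\cite{PS} in positive characteristic; see also~\cite{DH}. For arbitrary homogeneous radical ideals with $h\ge2$ in characteristic zero, Bisui, H\`a and Mahato~\cite{BHM} obtained the numerator $\alpha(I)+1$.

These refinements of~\eqref{e:WS} keep the denominator $h$, as they must because of star configurations~\cite{BH}. To our knowledge, no earlier bound on $\alpha(I)/\ha(I)$ for general radical ideals was sublinear in $q$. When $q$ is polynomial in $h$, Theorem~\ref{t:A} replaces the denominator $h$ by $O(\log^2h)$. A refinement shows that $\alpha(I)/\ha(I)$ can be proportional to $h$ only when $q$ is exponential in $h$, and this is sharp (Corollary~\ref{c:exponential}).

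The proof compares two estimates for the Hilbert series of $R/I$, where $R$ is the polynomial ring, at a point close to $1$. Few generators of high degree make this series large. On the other hand, a form of low degree with high multiplicity along $V(I)$ lets us cover $V(I)$ by varieties of small degree and varying codimension, and this makes the series small. The degrees are bounded by an algebraic form of Demailly's self-intersection inequality~\cite{Dem92}, and the Hilbert functions by a theorem of Chardin~\cite{Cha}. The covering plays the role that small families play in Talagrand's work on thresholds~\cite{Tal}.

\subsubsection*{\bf Containments:}
Containments are measured by the resurgence $\rho(I)$ of~\cite{BH} and the asymptotic resurgence $\rho_a(I)$ of~\cite{GHVT}. In general $\rho_a(I)\le\rho(I)\le h$, and $\rho(I)<h$ when $h\ge2$ by~\cite{BHM}. Let $\omega(I)$ be the largest degree of a minimal generator. Combining Theorem~\ref{t:A} with a degree criterion from~\cite{GHVT} gives the first part of the next result. The second part shows that the factor $\omega(I)/\alpha(I)$ cannot be dropped.

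\begin{introtheorem}[Theorem~\ref{t:lci} and Proposition~\ref{p:grid}]\label{t:B}
Let $I$ be as in Theorem~\ref{t:A}.
\begin{enumerate}
\item If $I$ defines a smooth projective scheme, then
\[
I^{(s)}\subseteq\overline{I^r}\quad\mbox{whenever}\quad \frac sr\ge 5H_h\ln(2q)\,\frac{\omega(I)}{\alpha(I)}.
\]
\item For $h,d\ge2$, over an infinite field, there is a reduced set of points in $\PP^h$ whose ideal $I$ has $h+1$ generators and satisfies $\rho_a(I)\ge\omega(I)/\alpha(I)=h(1-1/d)$.
\end{enumerate}
\end{introtheorem}

\subsubsection*{\bf Extremal ideals:}
For square-free monomial ideals the results are more precise. Let $\sigma(q,r)$ be the largest $s$ such that $I^{(s)}\not\subseteq I^r$ for some ideal $I$ minimally generated by $q$ square-free monomials. Define $\bs(q,r)$ in the same way with $\overline{I^r}$ in place of $I^r$. Question~4.12 of~\cite{CDFHMS} asks for $\bs(q,r)$ and for $\rho_a(\E_q)$. That paper finds $\rho_a(\E_q)=\frac43,\frac32,\frac85$ for $q=3,4,5$.

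\begin{introtheorem}[Theorems~\ref{t:closure}, \ref{t:rhoa}, \ref{t:rho} and~\ref{t:ordinary}]\label{t:C}
As $q\to\infty$, the following hold, the first two uniformly in $r\ge2$:
\begin{enumerate}
\item $\bs(q,r)=(1+o(1))\,\ln q\,\big/\ln\frac r{r-1}$;
\item $\sigma(q,r)=(1+o(1))\big((1-\frac1r)\,q+r\ln q\big)$;
\item $\ln q-(2+o(1))\ln\ln q\le\rho_a(\E_q)\le\ln q-\ln\ln q+5$.
\end{enumerate}
Moreover, $\rho(\E_q)=\frac12\lceil q/2\rceil$ for every $q\ge24$.
\end{introtheorem}

Thus the resurgence of $\E_q$ is exponentially larger than its asymptotic resurgence. We use the dictionary of H\`a and Trung~\cite{HT} between containments and integer programs, under which $\rho_a(\E_q)$ is the integrality gap of weighted set cover on $q$ elements. The leading term $\ln q$ is then classical: the upper bound is due to Lov\'asz~\cite{Lov} and Chv\'atal~\cite{Chv}, and the lower bound comes from random hypergraphs, as in~\cite{Alo}. The saving of $\ln\ln q$ was obtained for unit costs by Slav\'{\i}k~\cite{Sla}. Extremal ideals require it for arbitrary costs, and we prove it in that generality.

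The paper has five further sections. Section~\ref{s:prelim} fixes notation and expresses the powers of $\E_q$ in terms of set covers. Section~\ref{s:wald} proves the bound in Theorem~\ref{t:A} and its refinement, and Section~\ref{s:contain} proves Theorem~\ref{t:B}. Sections~\ref{s:asymptotic} and~\ref{s:resurgence} treat the asymptotic resurgence and the resurgence of $\E_q$. The examples for Theorem~\ref{t:A} appear in Section~\ref{s:asymptotic}.

\section{\bf Symbolic powers, extremal ideals and set covers}\label{s:prelim}

Throughout, $R=\sfk[x_1,\dots,x_n]$ is a standard graded polynomial ring over a field, $\fm=(x_1,\dots,x_n)$, and $I$ is a nonzero proper homogeneous radical ideal. For a prime $P$ and $g\in R$, let $\ord_P(g)$ be the supremum of the integers $j\ge0$ with $g\in P^jR_P$. The {\bf symbolic power} $I^{(s)}$ consists of the $g$ with $\ord_P(g)\ge s$ for every minimal prime $P$ of $I$. By subadditivity,
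\[
\ha(I)=\inf_{s\ge1}\frac{\alpha(I^{(s)})}{s}.
\]
The {\bf resurgence} and the {\bf asymptotic resurgence} are
\[
\rho(I)=\sup\Big\{\frac sr\colon I^{(s)}\not\subseteq I^r\Big\}\qand
\rho_a(I)=\sup\Big\{\frac sr\colon I^{(s)}\not\subseteq\overline{I^r}\Big\}.
\]
The second formula agrees with the original definition in~\cite{GHVT} by~\cite[Section~4]{DFMS}.

\begin{definition}[{\bf Extremal ideals}~\cite{Lr}]
Let $[q]=\{1,\dots,q\}$. In the polynomial ring over $\sfk$ with one variable $y_A$ for each nonempty $A\subseteq[q]$, set $\epsilon_i=\prod_{A\ni i}y_A$. The {\bf extremal ideal} is $\E_q=(\epsilon_1,\dots,\epsilon_q)$.
\end{definition}

If $I$ is minimally generated by $q$ square-free monomials, there is a ring homomorphism under which $\Erq$, $\overline{\Erq}$ and ${\E_q}^{(s)}$ extend to $I^r$, $\overline{I^r}$ and $I^{(s)}$ \cite[Proposition~2.7, Theorems~3.3 and~4.4]{CDFHMS}. Hence the numbers $\sigma(q,r)$ and $\bs(q,r)$ of the introduction are attained by $\E_q$, and
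\begin{equation}\label{e:sup}
\rho(\E_q)=\sup_{r\ge2}\frac{\sigma(q,r)}r\qand\rho_a(\E_q)=\sup_{r\ge2}\frac{\bs(q,r)}r.
\end{equation}

We regard the exponent $b_A$ in a monomial $\by^\bb=\prod y_A^{b_A}$ as the {\bf cost} of the set $A$, and we put $b_\emptyset=0$. For $\ba\in\RR_{\ge0}^q$, write $|\ba|_A=\sum_{i\in A}a_i$ and $|\ba|=|\ba|_{[q]}$.

\begin{definition}
Let $\tau(\bb)$ be the least total cost of a family of sets with union $[q]$. A {\bf packing} is a vector $\ba\in\RR_{\ge0}^q$ with $|\ba|_A\le b_A$ for all $A$. Let $\nu^*(\bb)$ be the maximum of $|\ba|$ over all packings, and let $\nu(\bb)$ be the maximum over packings in $\NN^q$.
\end{definition}

\begin{lemma}\label{l:dictionary}
For $q\ge1$ and $r\ge2$,
\[
\sigma(q,r)=\max\{\tau(\bb)\colon\nu(\bb)<r\}\qand
\bs(q,r)=\max\{\tau(\bb)\colon\nu^*(\bb)<r\}.
\]
\end{lemma}

\begin{proof}
By \cite[Propositions~1.1 and~1.5]{HT} applied to $\E_q$, the monomial $\by^\bb$ lies in ${\E_q}^{(s)}$, in $\Erq$, or in $\overline{\Erq}$ if and only if $\tau(\bb)\ge s$, $\nu(\bb)\ge r$, or $\nu^*(\bb)\ge r$, respectively.
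\end{proof}

\begin{example}
Let $q=3$, and give cost $1$ to the nonempty proper subsets and cost $2$ to $[3]$. Then $\tau(\bb)=2$, $\nu(\bb)=1$ and $\nu^*(\bb)=\frac32$. The ratio $\tau(\bb)/\nu^*(\bb)=\frac43$ is the value of $\rho_a(\E_3)$ found in~\cite{CDFHMS}.
\end{example}

\section{\bf Waldschmidt constants via Hilbert series}\label{s:wald}

In this section we bound $\ha(I)$ from below, first in terms of the Hilbert series of $R/I$ (Theorem~\ref{t:series}) and then in terms of the number of generators (Theorem~\ref{t:generators}). The field $\sfk$ is perfect. We begin with a normalization of the Hilbert series.

\begin{definition}[{\bf Density}]
For a homogeneous ideal $J\subseteq R$ and $\lambda>0$, set
\[
\delta_\lambda(J)=(1-e^{-\lambda})^n\sum_{m\ge0}\dim_\sfk(R/J)_m\,e^{-\lambda m}.
\]
\end{definition}

Since $\delta_\lambda(0)=1$, we also have
\begin{equation}\label{e:complement}
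1-\delta_\lambda(J)=(1-e^{-\lambda})^n\sum_{m\ge0}\dim_\sfk J_m\,e^{-\lambda m}.
\end{equation}

Let $R'$ be obtained from $R$ by passing to the algebraic closure of $\sfk$ and adjoining one variable. As $\sfk$ is perfect, $IR'$ is radical. It has the same big height, initial degree and density as $I$, and $I^{(s)}\subseteq(IR')^{(s)}$, so $\ha(I)\ge\ha(IR')$. We therefore assume for the rest of the section that $\sfk$ is algebraically closed and that the big height $h$ is less than $n$. We write $\deg J$ for the multiplicity of $R/J$.

\begin{lemma}\label{l:density}
Let $J,J_1,\dots,J_k$ be homogeneous ideals and let $\lambda>0$.
\begin{enumerate}
\item If $J\supseteq J_1\cap\dots\cap J_k$, then $\delta_\lambda(J)\le\sum_i\delta_\lambda(J_i)$.
\item If $J$ is generated by $q$ forms of degree at least $d$, then $1-\delta_\lambda(J)\le qe^{-\lambda d}$.
\item If $F$ is a nonzero form with $FJ_1\subseteq J$, then $1-\delta_\lambda(J)\ge e^{-\lambda\deg F}(1-\delta_\lambda(J_1))$.
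\item If $P\ne\fm$ is a homogeneous prime of height $c$, then $\delta_\lambda(P)\le\lambda^c\deg P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), $R/J$ is a quotient of $R/\bigcap J_i$, which embeds in $\bigoplus R/J_i$. For (2), use~\eqref{e:complement} and the surjection $\bigoplus_{i=1}^qR(-d_i)\to J$, where the $d_i$ are the degrees of the generators. For (3), use~\eqref{e:complement} and the injection $J_1(-\deg F)\to J$.

Statement (4) follows from Chardin's bound~\cite{Cha}, whose proof we recall. If $Y\subseteq\PP^{n-1}$ is reduced of pure dimension $j$, then
\[
h^0(\cO_Y(m))\le\deg(Y)\binom{m+j}{j}\quad\mbox{for } m\ge0.
\]
This is clear for $j=0$. For $j>0$, a general hyperplane section $Y'$ is reduced of pure dimension $j-1$ and has the same degree. The claim follows by induction from $h^0(\cO_Y(-1))=0$ and $h^0(\cO_Y(m))\le h^0(\cO_Y(m-1))+h^0(\cO_{Y'}(m))$. Now take $Y=V(P)$ and $j=n-1-c$. Since $(R/P)_m$ embeds in $H^0(\cO_Y(m))$, summing over $m$ gives $\delta_\lambda(P)\le(1-e^{-\lambda})^c\deg P\le\lambda^c\deg P$.
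\end{proof}

We next study the loci where a form has high multiplicity. The Hasse derivatives of $g\in R$ are defined by $g(\bx+\bz)=\sum_{\ba}(\partial^\ba g)(\bx)\,\bz^\ba$. The Zariski--Nagata theorem over a perfect field (see \cite[Section~2]{DDGHN}) states that, for a prime $P$,
\begin{equation}\label{e:ZN}
\ord_P(g)\ge j\iff\partial^\ba g\in P\ \mbox{ for all }\ |\ba|<j.
\end{equation}
Since $\partial^\bb\partial^\ba$ is a scalar multiple of $\partial^{\ba+\bb}$, it follows that
\begin{equation}\label{e:derivative}
\ord_P(\partial^\ba g)\ge\ord_P(g)-|\ba|.
\end{equation}

\begin{definition}[{\bf Heavy primes}]\label{d:heavy}
Fix a nonzero form $g$ of degree $D\ge1$ and real numbers $0=\theta_0\le\theta_1\le\dots\le\theta_h$. A homogeneous prime $P$ of height $c\le h$ is {\bf heavy} if $\ord_P(g)>\theta_c$. We let $\cP_c$ be the set of heavy primes of height $c$ that contain no other heavy prime.
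\end{definition}

The zero ideal is not heavy, so every heavy prime contains a member of $\cP_1\cup\dots\cup\cP_h$. The next result is a form of Demailly's self-intersection inequality~\cite{Dem92} with thresholds chosen in advance. Cutting by derivatives in this way is also the method of zero estimates~\cite{Phi}.

\begin{proposition}\label{p:degree}
Let $1\le c\le h$ and suppose that $\theta_c>\theta_{c-1}$. Then $\cP_c$ is finite and
\[
\sum_{P\in\cP_c}\deg P\le\frac{D^c}{\prod_{i=0}^{c-1}(\theta_c-\theta_i)}.
\]
\end{proposition}

\begin{proof}
It suffices to prove the inequality for every nonempty finite subset $\cP$ of $\cP_c$. We choose forms $g_0,\dots,g_{c-1}$ of degree $D$, one at a time. Set
\[
J_i=\bigcap_{P\in\cP}\big((g_0,\dots,g_{i-1})R_P\cap R\big).
\]
This is the intersection of those homogeneous primary components of $(g_0,\dots,g_{i-1})$ that lie in some $P\in\cP$. We maintain the following conditions, which hold for $i=0$ with $J_0=0$:
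\begin{enumerate}
\item[(a)] $\ord_P(g_j)>\theta_c-\theta_j$ for all $j<i$ and $P\in\cP$;
\item[(b)] $g_0,\dots,g_{i-1}$ is a regular sequence in $R_P$ for all $P\in\cP$;
\item[(c)] $\deg J_i\le D^i$.
\end{enumerate}

Suppose they hold for some $i<c$. Let $V$ be the degree $D$ part of the ideal generated by the $\partial^\ba g$ with $|\ba|\le\theta_i$. Let $Q$ be an associated prime of $J_i$. By (b) and the Cohen--Macaulay property, $Q$ is a homogeneous prime of height $i$. It is properly contained in a member of $\cP$, so it is not heavy, that is, $\ord_Q(g)\le\theta_i$. By~\eqref{e:ZN}, some $\partial^\ba g$ with $|\ba|\le\theta_i$ lies outside $Q$. Multiplying it by a power of a variable outside $Q$ shows that $V\not\subseteq Q$. As $\sfk$ is infinite, we can choose $g_i\in V$ outside all associated primes of $J_i$.

For $P\in\cP$, inequality~\eqref{e:derivative} gives $\ord_P(g_i)\ge\ord_P(g)-\theta_i>\theta_c-\theta_i$. This proves (a), and it shows that $g_i\in P$. Since $g_i$ is a nonzerodivisor on $R/J_i$ and $J_iR_P=(g_0,\dots,g_{i-1})R_P$, condition (b) follows. Finally, $J_{i+1}$ contains $J_i+(g_i)$ and both ideals have height $i+1$. Hence
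\[
\deg J_{i+1}\le\deg(J_i+(g_i))=D\deg J_i\le D^{i+1},
\]
which is (c).

The minimal primes of $J_c$ are the members of $\cP$. For each of them, $g_0,\dots,g_{c-1}$ is a system of parameters of the regular local ring $R_P$. The colength of a system of parameters is at least the product of their orders \cite[Theorem~14.9]{Mat}. The associativity formula now gives
\[
D^c\ge\deg J_c=\sum_{P\in\cP}\length(R_P/J_cR_P)\deg P\ge\prod_{i=0}^{c-1}(\theta_c-\theta_i)\sum_{P\in\cP}\deg P.\qedhere
\]
\end{proof}

The point of the next statement is that the gap $\theta_c-\theta_{c-1}$ is allowed to shrink like $1/c$. The last threshold then needs to be only logarithmic in $h$.

\begin{corollary}\label{c:small}
Let $\lambda>0$ and $0\le k\le h$. Suppose that
\begin{equation}\label{e:gaps}
\theta_c-\theta_i\ge5\lambda D\,\frac{c-i}{c}\quad\mbox{whenever }\ k<c\le h\ \mbox{ and }\ 0\le i<c.
\end{equation}
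If $J$ is the intersection of the primes in $\cP_{k+1}\cup\dots\cup\cP_h$, with $J=R$ if there are none, then $\delta_\lambda(J)<\frac12$.
\end{corollary}

\begin{proof}
For $c>k$ we have $\prod_{i<c}(\theta_c-\theta_i)\ge(5\lambda D)^c\,c!/c^c$. Also $c^c/c!\le e^{c-1}$ for all $c\ge1$. By Lemma~\ref{l:density}(1),(4) and Proposition~\ref{p:degree},
\[
\delta_\lambda(J)\le\sum_{c=k+1}^h\lambda^c\sum_{P\in\cP_c}\deg P\le\sum_{c\ge1}\frac{c^c}{5^c\,c!}\le\sum_{c\ge1}\frac{e^{c-1}}{5^c}=\frac1{5-e}<\frac12.\qedhere
\]
\end{proof}

\begin{theorem}[{\bf The Hilbert series bounds $\ha$}]\label{t:series}
Let $I$ be a nonzero proper homogeneous radical ideal of big height $h$. If $\delta_\lambda(I)\ge\frac12$, then
\[
\ha(I)\ge\frac1{5H_h\lambda}.
\]
\end{theorem}

\begin{proof}
Suppose not. Then for some $s$ there is a nonzero form $g\in I^{(s)}$ of degree $D$ with $s>5\lambda DH_h$. Set $\theta_0=0$ and $\theta_c=5\lambda DH_c$ for $1\le c\le h$. Since $\frac1{i+1}+\dots+\frac1c\ge\frac{c-i}c$, condition~\eqref{e:gaps} holds with $k=0$.

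Every minimal prime $P$ of $I$ has height at most $h$ and satisfies $\ord_P(g)\ge s>\theta_h$. Hence $P$ is heavy, and it contains the ideal $J$ of Corollary~\ref{c:small}. As $I$ is radical, $I\supseteq J$. Therefore $\delta_\lambda(I)\le\delta_\lambda(J)<\frac12$, a contradiction.
\end{proof}

We now bring in the number of generators. The second statement below improves the first when $q$ is very large compared with $h$. Its proof handles the heavy primes of small height with the classical bound~\eqref{e:WS}.

\begin{theorem}[{\bf The number of generators bounds $\ha$}]\label{t:generators}
Let $I$ be a nonzero proper homogeneous radical ideal of big height $h$ generated by $q$ forms, and set $\ell=\ln2q$. Then
\begin{enumerate}
\item $\alpha(I)/\ha(I)\le5H_h\,\ell$;
\item $\alpha(I)/\ha(I)\le7\ell\,\big(2+\ln(h/\ell)\big)$ if $\ell\le h$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\alpha=\alpha(I)$. For (1), take $\lambda=\ell/\alpha$. Lemma~\ref{l:density}(2) gives $1-\delta_\lambda(I)\le qe^{-\ell}=\frac12$, so Theorem~\ref{t:series} applies.

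For (2), set $k=\lceil\ell\rceil$, so that $1\le k\le h$ and $\ell\le k\le2\ell$. Put $\lambda=(\ell+k/5)/\alpha$. Let $g\in I^{(s)}$ be a nonzero form of degree $D$, and put $\Lambda=5\lambda D$. We claim that
\begin{equation}\label{e:claim}
s\le\Lambda\,(2+H_h-H_k).
\end{equation}
This suffices, because $\Lambda=(5\ell+k)D/\alpha\le7\ell D/\alpha$ and $H_h-H_k\le\ln(h/k)\le\ln(h/\ell)$.

Assume that~\eqref{e:claim} fails. Use the thresholds $\theta_0=0$ and
\[
\theta_c=\Lambda\ \mbox{ for }1\le c\le k,\qquad\theta_c=\Lambda\,(2+H_c-H_k)\ \mbox{ for }k<c\le h.
\]
Every minimal prime of $I$ is heavy. Let $J'$ be the intersection of the primes in $\cP_1\cup\dots\cup\cP_k$, and let $J$ be the intersection of those in $\cP_{k+1}\cup\dots\cup\cP_h$. Then $J'J\subseteq I$. If $i\le k<c$, then $\theta_c-\theta_i\ge\Lambda$. If $k<i<c$, then $\theta_c-\theta_i=\Lambda(H_c-H_i)$. So~\eqref{e:gaps} holds, and $\delta_\lambda(J)<\frac12$ by Corollary~\ref{c:small}.

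By~\eqref{e:ZN}, the members of $\cP_1\cup\dots\cup\cP_k$ are minimal primes of the ideal generated by the $\partial^\ba g$ with $|\ba|\le\Lambda$, so there are finitely many of them. If $J'\ne R$, then $J'$ is radical of big height at most $k$, and $g$ has order greater than $\Lambda$ at each of its minimal primes. Thus $\ha(J')\le D/\Lambda$, and~\eqref{e:WS} gives $\alpha(J')\le kD/\Lambda=k/(5\lambda)$. In either case $J'$ contains a nonzero form $F$ with $\lambda\deg F\le k/5$. Since $FJ\subseteq I$, Lemma~\ref{l:density}(3) yields
\[
1-\delta_\lambda(I)>\tfrac12\,e^{-k/5}=qe^{-\lambda\alpha}.
\]
This contradicts Lemma~\ref{l:density}(2).
\end{proof}

\begin{corollary}\label{c:exponential}
For every $\varepsilon>0$ there is $\gamma>0$ with the following property. If $I$ is as in Theorem~\ref{t:generators} and $\alpha(I)/\ha(I)\ge\varepsilon h$, then $2q\ge e^{\gamma h}$.
\end{corollary}

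\begin{proof}
Let $x=(\ln2q)/h$. Either $x\ge1$, or $\varepsilon\le7x(2-\ln x)$ by Theorem~\ref{t:generators}(2). The right side tends to $0$ with $x$, so $x$ is bounded below in terms of $\varepsilon$.
\end{proof}

\begin{example}
Exponentially many generators are also enough. Let $I$ be generated by all square-free monomials of degree $h+1$ in $2h$ variables. Its minimal primes are generated by $h$ variables, so the product of all the variables lies in $I^{(h)}$ and $\ha(I)\le2$. Hence $\alpha(I)/\ha(I)>h/2$, and $I$ has fewer than $4^h$ generators.
\end{example}

\section{\bf Containments for radical ideals}\label{s:contain}

In this section we turn Theorem~\ref{t:generators} into containments, and we show that a factor depending on the degrees of the generators is needed. For smooth schemes, the inequality $\rho_a(I)\le\omega(I)/\ha(I)$ is due to Guardo, Harbourne and Van Tuyl~\cite{GHVT}. We include a short argument that gives the individual containments.

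\begin{theorem}\label{t:lci}
Let $\sfk$ be perfect, and let $I$ be a nonzero proper homogeneous radical ideal of big height $h$ generated by $q$ forms. Assume that $\Proj(R/I)$ is a local complete intersection, for instance a smooth scheme. Set $K=5H_h\ln(2q)\,\omega(I)/\alpha(I)$. Then
\[
I^{(s)}\subseteq\overline{I^r}\ \mbox{ if }\ s\ge Kr\qand I^{(s)}\subseteq I^r\ \mbox{ if }\ s\ge K(r+q-1).
\]
In particular, $\rho_a(I)\le5H_h\ln2q$ if $I$ is generated in one degree.
\end{theorem}

\begin{proof}
Let $f_i$ be minimal generators of $I$, of degrees $d_i\le\omega=\omega(I)$. Let $g\in I^{(s)}$ be a nonzero form of degree $D$, where $s\ge Kr$. Then $s\ge r$, and $D\ge s\,\ha(I)\ge r\omega$ by Theorem~\ref{t:generators}(1).

Let $v$ be a valuation that is nonnegative on $R$, and choose a variable $x_j$ with least value $a=v(x_j)\ge0$. Then $v$ is nonnegative on $B=\sfk[x_1/x_j,\dots,x_n/x_j]$. The elements $f_i/x_j^{d_i}$ generate a radical ideal of $B$ that is locally a complete intersection, so its symbolic and ordinary powers agree. Hence $g/x_j^D$ lies in the $r$-th power of this ideal, and
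\[
v(g)-Da\ge r\min_i\big(v(f_i)-d_ia\big)\ge r\,v(I)-r\omega a.
\]
Thus $v(g)\ge r\,v(I)$, and $g\in\overline{I^r}$ by the valuative criterion. The second containment follows from the first and the Brian\c con--Skoda theorem $\overline{I^{r+q-1}}\subseteq I^r$ of~\cite{LS}.
\end{proof}

The next example is a grid with one point removed. It is an almost complete intersection, and yet its asymptotic resurgence is close to its height.

\begin{proposition}\label{p:grid}
Let $h,d\ge2$, and let $c_1,\dots,c_{d-1}$ be distinct nonzero elements of $\sfk$. In $R=\sfk[x_1,\dots,x_h,z]$, set $u_i=\prod_{j=1}^{d-1}(x_i-c_jz)$ and
\[
I=(x_1u_1,\ \dots,\ x_hu_h,\ u_1u_2\cdots u_h).
\]
Then $I$ is the ideal of a reduced set of points in $\PP^h$, and $\rho_a(I)\ge\omega(I)/\alpha(I)=h(1-1/d)$.
\end{proposition}

\begin{proof}
The zero set of $I$ is the grid $\{0,c_1,\dots,c_{d-1}\}^h$ in the chart $z=1$, with the origin removed. It has $d^h-1$ points, so $\deg I\ge d^h-1$, with equality only if $R/I$ is generically reduced. The ring
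\[
R/(I,z)=\sfk[x_1,\dots,x_h]/\big(x_1^d,\dots,x_h^d,(x_1\cdots x_h)^{d-1}\big)
\]
has length $d^h-1$, so $\deg I\le d^h-1$, with equality only if $R/I$ is Cohen--Macaulay. Hence $I$ is radical. The same quotient shows that the $h+1$ generators are minimal, so $\alpha(I)=d$ and $\omega=\omega(I)=h(d-1)$.

Set $z=1$ and $J=(x_1u_1,\dots,x_hu_h)$. The ring $\sfk[x_1,\dots,x_h]/J^s$ is spanned by the products of a monomial with all exponents less than $d$ and at most $s-1$ of the $x_iu_i$. These have degree at most $D=\omega+d(s-1)$. By the Chinese remainder theorem, some polynomial of degree at most $D$ is nonzero at the origin and vanishes to order at least $s$ at the other grid points. Homogenizing gives a form $g\in I^{(s)}$ of degree $D$ in which $z^D$ occurs.

Let $v$ be the monomial valuation with $v(z)=1$ and $v(x_i)=(h-1)(d-1)$. Then $v(u_i)=d-1$, so every generator of $I$ has value $\omega$, while $v(g)\le D$. Thus $g\notin\overline{I^r}$ for $r=\lfloor D/\omega\rfloor+1$. As $s\to\infty$, the ratio $s/r$ tends to $\omega/d$.
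\end{proof}

\section{\bf The asymptotic resurgence of extremal ideals}\label{s:asymptotic}

In this section we estimate $\bs(q,r)$ and $\rho_a(\E_q)$. The construction used for the lower bounds also shows that Theorem~\ref{t:generators} needs the factor $\ln q$. We write $L=\ln q$ and $\kappa_r=\ln\frac r{r-1}$, so that
\[
\frac1r\le\kappa_r\le\frac1{r-1}\le\frac2r\quad\mbox{for }r\ge2.
\]
We start with the usual random hypergraph (compare~\cite{Alo}), with parameters chosen to work for a range of $r$.

\begin{lemma}\label{l:random}
For all sufficiently large $q$ and every integer $2\le r\le L^2$, set
\[
u=\lceil L^2\rceil,\qquad N=ru-1,\qquad k=\left\lfloor\frac{L-\ln(rL\ln L)-9}{\kappa_r}\right\rfloor.
\]
Then there are $u$-element subsets $T_1,\dots,T_q$ of $[N]$ such that no set of at most $k$ elements meets all of them. Consequently, $\bs(q,r)\ge k+1$.
\end{lemma}

\begin{proof}
For large $q$, independently of $r$, we have $rL/4\le k\le rL\le ru/2-1$. Choose the $T_i$ independently and uniformly at random. The probability $\pi$ that $T_i$ misses a given $k$-element set satisfies
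\[
\pi=\prod_{j=0}^{k-1}\Big(1-\frac u{N-j}\Big)\ge\Big(1-\frac u{ru-k}\Big)^k=e^{-\kappa_rk}\Big(1-\frac k{(r-1)(ru-k)}\Big)^k.
\]
The last fraction is at most $4L/(ru)\le4/(rL)$. Therefore
\[
\pi\ge e^{-\kappa_rk}\Big(1-\frac4{rL}\Big)^{rL}\ge e^{-\kappa_rk-8},
\]
and the choice of $k$ gives $q\pi\ge e\,rL\ln L$. On the other hand,
\[
\ln\binom Nk\le k\ln\frac{eN}k\le rL\ln\frac{4eu}L\le2rL\ln L.
\]
The expected number of $k$-element sets meeting every $T_i$ is at most $\binom Nke^{-q\pi}<1$. This proves the first statement.

For $j\in[N]$, let $A_j=\{i\in[q]\colon j\in T_i\}$. Let $b_A$ be the least number of sets $A_j$ needed to cover $A$. Then $\tau(\bb)=b_{[q]}\ge k+1$. Every packing $\ba$ satisfies $u|\ba|=\sum_j|\ba|_{A_j}\le N$, so $\nu^*(\bb)<r$. Now apply Lemma~\ref{l:dictionary}.
\end{proof}

For $r_0=\lfloor L\rfloor$ we have $1/\kappa_{r_0}\ge r_0-1$ and $L/r_0\le2$. So the corresponding integer $k$ satisfies
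\begin{equation}\label{e:ratio}
\frac{k+1}{r_0}\ge L-2\ln L-\ln\ln L-11.
\end{equation}

\begin{corollary}\label{c:sharp}
For all sufficiently large $q$, there is an ideal $I$ generated by at most $q$ square-free monomials of the same degree with $\alpha(I)/\ha(I)\ge\ln q-3\ln\ln q$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:random} with $r=r_0$, and let $I$ be generated by the monomials $\prod_{j\in T_i}x_j$. Every minimal prime of $I$ contains at least $k+1$ variables, so $x_1\cdots x_N\in I^{(k+1)}$. Hence $\alpha(I)/\ha(I)\ge u(k+1)/N>(k+1)/r_0$, and~\eqref{e:ratio} applies.
\end{proof}

\begin{theorem}[{\bf Symbolic powers in integral closures}]\label{t:closure}
For all sufficiently large $q$ and all $r\ge2$,
\[
\frac{\ln q-4\ln\ln q}{\kappa_r}\le\bs(q,r)\le\frac{\ln q+2}{\kappa_r}.
\]
\end{theorem}

\begin{proof}
For the upper bound we use the greedy argument of~\cite{Lov,Chv}, together with the fact that the costs are integers. Suppose $\nu^*(\bb)<r$, and let $U\subseteq[q]$ be nonempty. The vector with entries $r/|U|$ on $U$ and $0$ elsewhere is not a packing, so some set $A$ has $b_A<r|A\cap U|/|U|$. Then $A$ meets $U$ and $b_A<r$. By Bernoulli's inequality,
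\[
|U\smallsetminus A|\le|U|\Big(1-\frac{b_A}r\Big)\le|U|\,e^{-\kappa_rb_A}.
\]
Start with $U=[q]$ and remove such sets until nothing is left. If the sets before the last one have total cost $T$, then $1\le qe^{-\kappa_rT}$. Hence $\tau(\bb)\le L/\kappa_r+r\le(L+2)/\kappa_r$.

For $r\le L^2$ the lower bound follows from Lemma~\ref{l:random}, since $\ln(rL\ln L)+9\le4\ln L$ for large $q$. Suppose $r>L^2$. By~\eqref{e:ratio} there is $\bb$ with $\nu^*(\bb)<r_0$ and $\tau(\bb)\ge r_0(L-3\ln L)$. Multiply $\bb$ by $\lfloor r/r_0\rfloor$. The new vector has $\nu^*<r$ and
\[
\tau\ge(r-r_0)(L-3\ln L)\ge r(L-4\ln L)\ge(L-4\ln L)/\kappa_r.\qedhere
\]
\end{proof}

To improve the upper bound for $\rho_a(\E_q)$, we round a fractional cover at random, drawing a fixed number of sets from each range of costs. An element that lies only in expensive sets is then less likely to be missed, while any other element is cheap to cover afterwards.

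\begin{proposition}\label{p:gap}
For $q\ge2$ and every $\bb$, we have $\tau(\bb)\le(\ln q-\ln\ln q+5)\,\nu^*(\bb)$.
\end{proposition}

\begin{proof}
By linear programming duality, there are $z_A\ge0$ with $\sum_{A\ni i}z_A\ge1$ for all $i$ and $\sum_Az_Ab_A=\nu^*(\bb)$. If $\nu^*(\bb)=0$, then the sets of cost $0$ cover $[q]$. Otherwise, work with the normalized costs $c_A=b_A/\nu^*(\bb)$, so that $\sum_Az_Ac_A=1$. By complementary slackness, $c_A\le1$ whenever $z_A>0$. For $j\ge0$, set
\[
\cF_j=\{A\colon z_A>0,\ 2^{-j-1}<c_A\le2^{-j}\}\qand Z_j=\sum_{A\in\cF_j}z_A.
\]
From now on, $j$ ranges over the indices with $\cF_j\ne\emptyset$.

Put $T=L-\ln L$, and note that $T\ge L/2$. Take all sets of cost $0$. For each $j$, also draw $\lceil TZ_j\rceil$ sets from $\cF_j$, each equal to $A$ with probability $z_A/Z_j$, with all draws independent. The expected cost is at most
\[
\sum_j(TZ_j+1)\sum_{A\in\cF_j}\frac{z_Ac_A}{Z_j}\le T+\sum_j2^{-j}\le T+2.
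\]

Fix an element $i$ that lies in no set of cost $0$. Let $w_j$ be the sum of the $z_A$ over the sets $A\in\cF_j$ containing $i$, so that $\sum_jw_j\ge1$. Let $m$ be the largest index with $w_m>0$. Every set in $\bigcup_{j\le m}\cF_j$ costs more than $2^{-m-1}$, so $\sum_{j\le m}Z_j\le2^{m+1}$. The Cauchy--Schwarz inequality gives
\[
\sum_{j\le m}\frac{w_j^2}{Z_j}\ge\frac{(\sum_{j\le m}w_j)^2}{\sum_{j\le m}Z_j}\ge2^{-m-1}.
\]
Since $1-x\le e^{-x-x^2/2}$ for $0\le x\le1$, the probability that $i$ is not covered is at most
\[
\prod_{j\le m}\Big(1-\frac{w_j}{Z_j}\Big)^{TZ_j}\le\exp\Big(-T\sum_{j\le m}\Big(w_j+\frac{w_j^2}{2Z_j}\Big)\Big)\le e^{-T}\exp(-T2^{-m}/4).
\]
If this happens, we add a set of $\cF_m$ containing $i$, at cost at most $2^{-m}$. As $xe^{-Tx/4}\le4/(eT)$ for $x\ge0$, the expected cost of all these additions is at most
\[
\frac{4qe^{-T}}{eT}=\frac{4L}{eT}\le\frac8e<3.
\]
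Hence some cover has normalized cost at most $T+5$.
\end{proof}

\begin{theorem}[{\bf The asymptotic resurgence of $\E_q$}]\label{t:rhoa}
For all sufficiently large $q$,
\[
\ln q-2\ln\ln q-\ln\ln\ln q-11\le\rho_a(\E_q)\le\ln q-\ln\ln q+5.
\]
The upper bound holds for all $q\ge2$, and for every ideal minimally generated by $q$ square-free monomials.
\end{theorem}

\begin{proof}
Use~\eqref{e:sup}. The lower bound follows from Lemma~\ref{l:random} and~\eqref{e:ratio}. By Lemma~\ref{l:dictionary} and Proposition~\ref{p:gap}, $\bs(q,r)\le(L-\ln L+5)\,r$ for all $r$, which gives the upper bound.
\end{proof}

The inequality $\alpha(I)/\ha(I)\le\rho_a(I)$ of~\cite{GHVT} now shows that the factor $H_h$ in Theorem~\ref{t:generators} is not needed for square-free monomial ideals. We do not know whether it is needed in general.

\begin{question}
Does every homogeneous radical ideal with $q$ generators satisfy $\alpha(I)/\ha(I)\le(1+o(1))\ln q$? What is the coefficient of $\ln\ln q$ in $\rho_a(\E_q)$?
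\end{question}

\section{\bf The resurgence of extremal ideals}\label{s:resurgence}

In this section we replace integral closures by ordinary powers. A term linear in $q$ appears, and it governs the resurgence.

\begin{lemma}\label{l:ordinary}
For $q\ge1$ and $r\ge2$,
\[
(r-1)\Big\lceil\frac qr\Big\rceil\le\sigma(q,r)\le\Big(1-\frac1r\Big)\Big(q+(r-1)H_{\min\{q,r-1\}}\Big).
\]
In particular, $\sigma(q,2)=\lceil q/2\rceil$.
\end{lemma}

\begin{proof}
For the lower bound, take $b_A=(r-1)\lceil|A|/r\rceil$. This function is monotone and subadditive, so $\tau(\bb)=b_{[q]}$. A vector $\ba\in\NN^q$ with $|\ba|=r$ has support $A$ of size at most $r$, and then $|\ba|_A=r>b_A$. Thus $\nu(\bb)<r$.

For the upper bound, suppose $\nu(\bb)<r$, and let $U\subseteq[q]$ have $m\ge1$ elements. Choose $\ba\in\NN^q$ supported on $U$, with $|\ba|=r$ and all entries at most $\lceil r/m\rceil$. It is not a packing, so some set $A$, which must meet $U$, satisfies
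\[
b_A\le|\ba|_A-1\le\Big(1-\frac1r\Big)|\ba|_A\le\Big(1-\frac1r\Big)\Big\lceil\frac rm\Big\rceil|A\cap U|\le\Big(1-\frac1r\Big)\sum_{j=|U\smallsetminus A|+1}^{m}\Big\lceil\frac rj\Big\rceil.
\]
Starting with $U=[q]$ and removing such sets, we get $\tau(\bb)\le(1-\frac1r)\sum_{j=1}^q\lceil r/j\rceil$. The bound follows from $\lceil r/j\rceil=1+\lfloor(r-1)/j\rfloor$.

For $r=2$ the two bounds read $\lceil q/2\rceil\le\sigma(q,2)\le(q+1)/2$.
\end{proof}

\begin{theorem}[{\bf The resurgence of $\E_q$}]\label{t:rho}
If $q\ge24$, then
\[
\rho(\E_q)=\frac12\Big\lceil\frac q2\Big\rceil.
\]
This is the largest resurgence of an ideal minimally generated by $q$ square-free monomials.
\end{theorem}

\begin{proof}
We have $\sigma(q,2)/2=\frac12\lceil q/2\rceil\ge q/4$. By~\eqref{e:sup}, it suffices to show that $\sigma(q,r)/r\le q/4$ for $r\ge3$. Put $k=r-1$. Since $r^2-4k=(k-1)^2$, Lemma~\ref{l:ordinary} reduces this to
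\[
H_{\min\{q,k\}}\le\frac q4\Big(1-\frac1k\Big)^2.
\]
For $k=2,3,4$ the left side equals $\frac32,\frac{11}6,\frac{25}{12}$, and the right side is at least $\frac32,\frac83,\frac{27}8$, respectively. For $k\ge5$ the right side is at least $4q/25$. This exceeds $H_q$, because $H_q/q$ is decreasing and $H_{24}<3.8<96/25$.
\end{proof}

It remains to show that the two sources of failure, the linear one in Lemma~\ref{l:ordinary} and the logarithmic one in Theorem~\ref{t:closure}, can occur in the same ideal.

\begin{lemma}\label{l:sum}
For $q_1,q_2\ge1$ and $r_1,r_2\ge2$,
\[
\sigma(q_1+q_2,\,r_1+r_2-1)\ge\sigma(q_1,r_1)+\sigma(q_2,r_2).
\]
\end{lemma}

\begin{proof}
Partition $[q_1+q_2]$ into sets $Q_1$ and $Q_2$ of sizes $q_1$ and $q_2$. Choose cost vectors $\bb'$ on $Q_1$ and $\bb''$ on $Q_2$ attaining the maxima in Lemma~\ref{l:dictionary}, and set $b_A=b'_{A\cap Q_1}+b''_{A\cap Q_2}$. A cover of $[q_1+q_2]$ induces covers of $Q_1$ and $Q_2$, so $\tau(\bb)\ge\tau(\bb')+\tau(\bb'')$. A packing restricts to packings on $Q_1$ and $Q_2$, so $\nu(\bb)\le(r_1-1)+(r_2-1)$.
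\end{proof}

\begin{theorem}[{\bf Symbolic powers in ordinary powers}]\label{t:ordinary}
For all sufficiently large $q$ and all $r\ge2$, with an absolute implied constant,
\[
\sigma(q,r)=\Big(1+O\Big(\frac{\ln\ln q}{\ln q}\Big)\Big)\Big(\Big(1-\frac1r\Big)q+r\ln q\Big).
\]
\end{theorem}

\begin{proof}
Lemma~\ref{l:ordinary} gives
\[
\Big(1-\frac1r\Big)q\le\sigma(q,r)\le\Big(1-\frac1r\Big)q+r(L+1).
\]
This proves the upper bound. It also proves the lower bound when $r\le\sqrt q$, since then $rL=O(q/L)$.

Suppose $r>\sqrt q$. Set $q_2=\lceil q/L\rceil$, $q_1=q-q_2$, $r_1=\lceil L\rceil$ and $r_2=r-r_1+1$. We apply Lemma~\ref{l:sum}, bounding the first summand by Lemma~\ref{l:ordinary} and the second by $\sigma\ge\bs$ and Theorem~\ref{t:closure}. This gives
\begin{align*}
\sigma(q,r)&\ge\Big(1-\frac1{r_1}\Big)q_1+(r_2-1)(\ln q_2-4\ln\ln q_2)\\
&\ge\Big(1-\frac1L\Big)q_1+(r-r_1)(L-5\ln L)=\Big(1-O\Big(\frac{\ln L}L\Big)\Big)(q+rL),
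\end{align*}
as required.
\end{proof}

\end{document}
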